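\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\mk}{\Mat_k}
\newcommand{\cc}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bb}{\mathbb B}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbL}{\mathbb L}
\newcommand{\hR}{\widehat{\mathbb R}}
\newcommand{\caA}{\mathcal A}
\newcommand{\caD}{\mathcal D}
\newcommand{\caG}{\mathcal G}
\newcommand{\caK}{\mathcal K}
\newcommand{\caM}{\mathcal M}
\newcommand{\caS}{\mathcal S}
\newcommand{\nn}[1]{\lVert #1\rVert}

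\title{A short proof of the ground state structure theorem for asymmetric gapped Hamiltonians on quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata introduced a class of matrix product Hamiltonians whose two edges may carry different ground states, and proved that they are gapped and have a list of further ground state properties. We give a short proof of the whole theorem. We determine the edge states first. The gap then follows by computing the trace of the product of their density matrices.
\end{abstract}

\section{Introduction}

The best understood gapped quantum spin chains are the parent Hamiltonians of injective matrix product states, studied by Fannes, Nachtergaele and Werner \cite{FNW}. Their left and right half-chains have isomorphic sets of ground states \cite{BO}. The models of Bachmann and Nachtergaele \cite{BN} show that a gapped chain need not have this symmetry. Ogata \cite{O1} found a family of triangular tensors, called Class~A, which extends the injective ones and allows the two edges to differ. Her Theorem~1.18 describes the ground states on finite, half-infinite and infinite intervals, and establishes the gap. It is the starting point of the characterization in \cite{O2}.

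The proof in \cite{O1} is long, mainly because the fixed points of the transfer operator are not faithful. It uses norm estimates for iterates of triangular completely positive maps, several inductions along the triangular structure, an extension of the overlap estimates of \cite{FNW}, and the martingale theorem of \cite{N}.

Two of the topics involved have since received simpler treatments. Garre-Rubio, Turzillo and Moln\'ar \cite{GTM} derive the intersection property from an algebraic condition called stability. Rozm\'an, Moln\'ar and Schuch \cite{RMS} turn the overlap of two ground spaces into an eigenvalue problem of fixed dimension, and so obtain a simple proof of the gap for normal and block-normal tensors. The asymmetric tensors of Class~A are of neither type. The assertions about edge states, which take up much of \cite{O1}, are a separate matter from both of these results.

The proof given here rests on three observations.

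First, the span of the products of length $N$ contains the power $S^N$ of a fixed invertible matrix, and $S^N$ converges to a projection. This one limit gives the supports of the fixed points and the surjectivity of the boundary maps. It replaces the inductions.

Second, a one-line trace formula gives both the finite volume asymptotics and the density matrices of the edge states. The uniform lower bound on their nonzero eigenvalues becomes a comparison of two ranks.

Third, the gap is a consequence of the edge states. Let $P$ and $Q$ be the ground state projections of two overlapping intervals, and $R$ that of their union. Then
\[
\nn{PQ-R}_2^2=\Tr(PQ)-\Tr R .
\]
The number $\Tr(PQ)$ depends only on the partial traces of $P$ and $Q$ on the overlap. These are asymptotically multiples of a left and a right edge state, and the limit is found by multiplying four known operators. No estimate on vectors orthogonal to the ground space is needed, and no eigenvalue problem has to be solved.

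Several ingredients are borrowed, though we include their proofs. The transfer operator formalism and the blocking argument in Lemma~\ref{lem:gap} come from \cite{FNW}. Lemma~\ref{lem:inter} is the stability argument of \cite{GTM}, applied to Class~A. The boundary maps and the parametrization of edge states by them follow \cite{BO,O1}. The reduction of (v) below to non-orthogonality of density matrices, and of (viii) to clustering, is as in \cite{O1}. Passing to a limit in a space of fixed dimension to control the overlap is also the strategy of \cite{RMS}, and partial traces of ground state projections occur in the work of Bravyi and Gosset on qubit chains \cite{BG}.

We quote without proof only two classical theorems, stated in Appendix~\ref{app:known}. General notation is collected in Appendix~\ref{app:nota}.

\subsection{Hamiltonians and ground state structures}

Fix $n\ge2$. For $J\subset\bbZ$, let $\caA_J$ be the C*-algebra $\bigotimes_{x\in J}\Mat_n$, and let $\tau_x$ be the translation by $x$. A positive element $h\in\caA_{[0,m-1]}$ defines the Hamiltonians
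\[
H_I=\sum_{x:\,[x,x+m-1]\subset I}\tau_x(h)
\]
on finite intervals $I$. A ground state on $I$ is a state supported in the lowest eigenspace of $H_I$. Let $J$ be $\bbZ$, $[0,\infty)$ or $(-\infty,-1]$. We write $\caS_J$ for the set of weak-$*$ accumulation points, as $I\to J$, of extensions to $\caA_J$ of ground states on $I$.

\subsection{The parent Hamiltonians}

Let $\bb=(B_1,\dots,B_n)$ be a tuple in $\mk$. For a word $w=\mu_1\cdots\mu_N$ in the letters $1,\dots,n$, put $B_w=B_{\mu_1}\cdots B_{\mu_N}$, and let $|w\rangle$ be the corresponding basis vector of $(\cc^n)^{\otimes N}$. Define
\[
\caK_N=\spa\{B_w:|w|=N\},\qquad T(X)=\sum_{\mu}B_\mu XB_\mu^*,\qquad
\Gamma_N(X)=\sum_{|w|=N}\Tr(XB_w^*)\,|w\rangle .
\]
For the Hilbert--Schmidt inner product on $\mk$ we have $\Gamma_N^*|w\rangle=B_w$, so that $\Ran\Gamma_N^*=\caK_N$.

Let $\caG_N=\Ran\Gamma_N$, and let $G_N$ be the orthogonal projection onto it. The parent Hamiltonian of length $m$ is the one given by $h=1-G_m$. We write $\boldsymbol m_\bb$ for the least $m$ such that the intersection property
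\begin{equation}\label{eq:ip}
\caG_N=\bigcap_{x=0}^{N-m}(\cc^n)^{\otimes x}\otimes\caG_m\otimes(\cc^n)^{\otimes N-m-x}
\end{equation}
holds for all $N\ge m$.

\subsection{Class A}

Fix integers $n_0\ge1$ and $k_R,k_L\ge0$. Let $E_{ij}$, $-k_R\le i,j\le k_L$, be the matrix units of $\Mat_{k_R+k_L+1}$. Put $P_R=\sum_{i\le0}E_{ii}$ and $P_L=\sum_{i\ge0}E_{ii}$. We consider the following data in this matrix algebra.

\begin{itemize}
\item[(A1)] A matrix $S_0=\Lambda(1+Y)$. Here $\Lambda=\sum_i\lambda_iE_{ii}$ with $\lambda_0=1$ and $0<|\lambda_i|<1$ for $i\ne0$, and $Y$ is strictly upper triangular with $P_RYP_L=0$.
\item[(A2)] Strictly upper triangular matrices $D_a=P_RD_aP_R$, $1\le a\le k_R$, and $F_b=P_LF_bP_L$, $1\le b\le k_L$, with
\[
D_aE_{00}=E_{-a,0},\qquad E_{00}F_b=E_{0b}.
\]
Each of $\spa\{D_a\}$ and $\spa\{F_b\}$ is closed under multiplication and under conjugation by $S_0$.
\end{itemize}
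Put $k=n_0(k_R+k_L+1)$ and
\[
\caD=\spa\{1,D_a,F_b,E_{-a,b}:1\le a\le k_R,\ 1\le b\le k_L\},\qquad
\caM=\Mat_{n_0}\otimes\caD,\qquad S=1\otimes S_0 .
\]
The condition on the tuple $\bb$ in $\mk$ is the following.
\begin{itemize}
\item[(A3)] Every $B_\mu$ lies in $\caM S$, the map $T$ has spectral radius $1$, and $\caK_N=\caM S^N$ for all large $N$.
\end{itemize}
Let $\ell\ge1$ be the least integer such that $\caK_N=\caM S^N$ for all $N\ge\ell$.

\begin{rem}
Every tuple in Class~A of \cite[Section 1.3]{O1} satisfies (A1)--(A3). In the notation used there, $\ell$ is $l_\bb$, and our $D_a$ and $F_b$ are $I_R(D_a)$ and $I_L(G_b)$. Invariance under conjugation by $S_0$ is the case $l=1$ of the last two relations in \cite[Definition 1.8]{O1}. Class~A also requires an ordering of the $|\lambda_i|$ and commutation relations between $\Lambda$ and $Y,D_a,F_b$. We do not use these.
\end{rem}

Throughout, we write
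\[
p=1\otimes P_R,\qquad q=1\otimes P_L,\qquad z=pq=1\otimes E_{00},
\]
\[
d_R=\rank p=n_0(k_R+1),\qquad d_L=\rank q=n_0(k_L+1),\qquad d=d_Rd_L .
\]

\subsection{The main result}

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A3)}. Then $\boldsymbol m_\bb\le\ell+1$. There are $C>0$ and $0<s<1$ such that, for every $m\ge\ell+1$, the parent Hamiltonian of length $m$ has the following properties.
\begin{enumerate}
\item[(i)] For $N\ge m$, $\ker H_{[0,N-1]}=\caG_N$, and this space has dimension $n_0^2(k_L+1)(k_R+1)$.
\item[(ii)] There is $\gamma_m>0$ such that $H_{[0,N-1]}\ge\gamma_m(1-G_N)$ for all $N\ge m$.
\item[(iii)] $\caS_\bbZ$ has exactly one element, $\omega$.
\item[(iv)] There are $\omega_R\in\caS_{[0,\infty)}$ and $\omega_L\in\caS_{(-\infty,-1]}$ such that, for $A\in\caA_{[0,l-1]}$ and $N\ge\max\{l,\ell\}$,
\begin{align*}
\Bigl|\frac{\Tr(G_NA)}{\Tr G_N}-\omega_R(A)\Bigr|&\le Cs^{N-l}\nn A,\\
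\Bigl|\frac{\Tr(G_N\tau_{N-l}(A))}{\Tr G_N}-\omega_L(\tau_{-l}(A))\Bigr|&\le Cs^{N-l}\nn A .
\end{align*}
The nonzero eigenvalues of the density matrices of $\omega_R$ on $[0,l-1]$ and of $\omega_L$ on $[-l,-1]$ have a positive lower bound independent of $l$.
\item[(v)] For each $\psi\in\caS_{[0,\infty)}$ there is $N\ge1$ with $\nn{\psi-\psi\circ\tau_N}<2$. The same holds for $\caS_{(-\infty,-1]}$, with $\tau_{-N}$.
\item[(vi)] The sets $\caS_{[0,\infty)}$ and $\caS_{(-\infty,-1]}$ are convex. They are affinely isomorphic to the state spaces of $\Mat_{n_0(k_R+1)}$ and $\Mat_{n_0(k_L+1)}$, respectively.
\item[(vii)] For all $\psi\in\caS_{[0,\infty)}$, $A\in\caA_{[0,\infty)}$ and $N\ge1$,
\[
|\psi(\tau_N(A))-\omega(A)|\le Cs^N\nn A .
\]
The same holds on $(-\infty,-1]$, with $\tau_{-N}$.
\item[(viii)] All elements of $\caS_{[0,\infty)}$ and $\caS_{(-\infty,-1]}$ are factor states.
\item[(ix)] For $r\ge0$, $A\in\caA_{[x,y]}$ and $A'\in\caA_{\bbZ\setminus[x-r,y+r]}$,
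\[
|\omega(AA')-\omega(A)\omega(A')|\le Cs^r\nn A\nn{A'} .
\]
\end{enumerate}
\end{thm}

Since $\ell+1\le2\ell$, this contains \cite[Theorem 1.18]{O1}, where $\boldsymbol m_\bb\le2\ell$ is proved and $m\ge\max\{2\ell,\log(d+1)/\log n\}$ is assumed.

Section~\ref{sec:finite} describes the ground spaces on finite intervals. Section~\ref{sec:gss} treats the edge states, then the bulk state, and finally the gap.

\section{The intersection property and the boundary maps}\label{sec:finite}

The goal of this section is the following proposition. We write $a\boxtimes b$ for the operator $X\mapsto aXb$ on $\mk$; see Appendix~\ref{app:nota} for its elementary properties.

\begin{prop}\label{prop:main}
The intersection property \eqref{eq:ip} holds for all $N\ge m\ge\ell+1$. There are a unital completely positive map $\hR$ from $\caA_{[0,\infty)}$ onto $p\mk p$, and isometries $U_N$ from $p\mk q$ onto $\caG_N$ for $N\ge\ell$, such that
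\begin{equation}\label{eq:main}
\nn{U_N^*AU_N-\hR(A)\boxtimes q}\le Cs^{N-l}\nn A,\qquad A\in\caA_{[0,l-1]},\quad N\ge\max\{l,\ell\}.
\end{equation}
\end{prop}

\subsection{The algebra $\caM$}

\begin{lem}\label{lem:alg}
\begin{enumerate}
\item[(1)] $S$ is invertible, commutes with $p$ and $q$, and $S^N\to z$ as $N\to\infty$.
\item[(2)] $\caM$ is a unital algebra of block upper triangular matrices, and $S\caM=\caM S$.
\item[(3)] The map $X\mapsto pXq$ is a bijection from $\caM$ onto $p\mk q$. Moreover $\dim p\caM p=n_0d_R$.
\item[(4)] For $N\ge\ell$, the map $\Gamma_N$ restricts to a bijection from $p\mk q$ onto $\caG_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (A1), $Y_{ij}\ne0$ forces $i<j<0$ or $0<i<j$. So $S_0$ is block diagonal for the index sets $\{i<0\}$, $\{0\}$ and $\{i>0\}$. The middle block is $1$. The other two are triangular, with nonzero eigenvalues of modulus less than $1$.

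(2) We have $D_aF_b=D_aE_{00}F_b=E_{-a,b}$ and $F_bD_a=F_bE_{00}D_a=0$. The span of the $E_{-a,b}$ is an ideal in the algebra of upper triangular matrices. Together with (A2), this shows that $\caD$ is an algebra invariant under conjugation by $S_0$.

(3) The map $X\mapsto P_RXP_L$ sends $1,D_a,F_b,E_{-a,b}$ to $E_{00},E_{-a,0},E_{0b},E_{-a,b}$, which form a basis of its range. Also, $P_R\caD P_R$ has the basis $P_R,D_1,\dots,D_{k_R}$.

(4) By (1) and (3), $p\caK_Nq=p\caM qS^N=p\mk q$. Hence no nonzero element of $p\mk q$ lies in $\caK_N^\perp=\ker\Gamma_N$. Finally, $\dim\caG_N=\dim\caK_N=\dim\caM=\dim p\mk q$.
\end{proof}

Triangularity gives $Xp=pXp$ and $qX=qXq$ when $X\in\caM$ or $X=B_w$.

\subsection{The intersection property}

\begin{lem}\label{lem:inter}
For $N\ge\ell+2$, we have $\caG_N=(\caG_{N-1}\otimes\cc^n)\cap(\cc^n\otimes\caG_{N-1})$.
\end{lem}

\begin{proof}
A vector $\Phi$ lies in $\caG_N$ exactly when there is a linear functional $f$ on $\mk$ with $\langle\Phi|w\rangle=f(B_w)$ for all $w$. Fixing the first or the last letter of $w$ gives the inclusion $\subset$.

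Conversely, let $\Phi$ lie in the intersection, and put $j=N-2\ge\ell$. There are linear functionals $f_\mu$ and $g_\nu$ such that
\[
\langle\Phi|\mu w\nu\rangle=f_\mu(B_wB_\nu)=g_\nu(B_\mu B_w),\qquad|w|=j .
\]
Thus $f_\mu(ZB_\nu)=g_\nu(B_\mu Z)$ for all $Z\in\caK_j$. Since $S^{j+1}\in\caK_{j+1}$, we can write $S^{j+1}=\sum_\mu B_\mu Z_\mu$ with $Z_\mu\in\caK_j$. Put $Y_\mu=Z_\mu S^{-j-1}$. Then $\sum_\mu B_\mu Y_\mu=1$, and $Y_\mu\caK_{j+1}\subset\caK_j$ by Lemma~\ref{lem:alg}(2). For $W\in\caK_{j+1}$ it follows that
\[
g_\nu(W)=\sum_\mu g_\nu(B_\mu Y_\mu W)=f(WB_\nu),\qquad\text{where } f(X)=\sum_\mu f_\mu(Y_\mu X).
\]
Taking $W=B_\mu B_w$ shows that $\Phi\in\caG_N$.
\end{proof}

\subsection{Spectral analysis of the transfer operator}

\begin{lem}\label{lem:T}
There are $0<s<1$ and positive matrices $e\in p\mk p$ and $\rho\in q\mk q$, with $\Tr(\rho e)=1$, such that
\begin{equation}\label{eq:T}
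\nn{T^N-T^\infty}\le Cs^N\quad(N\ge0),\qquad\text{where } T^\infty(X)=\Tr(\rho X)\,e .
\end{equation}
In particular, $T(e)=e$ and $\Tr(\rho\,T(X))=\Tr(\rho X)$.
\end{lem}

\begin{proof}
An element of $\caD$ is a scalar plus a strictly upper triangular matrix. So $B_\mu$ is block upper triangular with diagonal blocks $\lambda_iv_\mu$, for some $v_\mu\in\Mat_{n_0}$. The $(0,0)$ block of the equality $\caK_\ell=\caM S^\ell$ shows that the products of $\ell$ of the $v_\mu$ span $\Mat_{n_0}$. Hence Theorem~\ref{thm:PF} applies to $T_v(X)=\sum_\mu v_\mu Xv_\mu^*$.

The $(i,j)$ block of $T(X)$ equals $\lambda_i\bar\lambda_jT_v(X_{ij})$ plus terms involving other blocks $X_{i'j'}$ with $i'\ge i$ and $j'\ge j$. So $T$ is block triangular, with diagonal blocks $\lambda_i\bar\lambda_jT_v$. Since $T$ has spectral radius $1$, so does $T_v$. Therefore $1$ is an algebraically simple eigenvalue of $T$, and all other eigenvalues have modulus less than $1$.

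Thus $T^N$ converges exponentially fast to an idempotent $T^\infty$ of rank one. This limit is a positive map, so it has the stated form, with $e,\rho\ge0$ and $\Tr(\rho e)=1$.

The subspace $p\mk p$ is invariant under $T$, and the restriction of $T$ to it has $T_v$ among its diagonal blocks. So it contains a nonzero fixed point, which must be a multiple of $e$. The same argument for the adjoint $X\mapsto\sum_\mu B_\mu^*XB_\mu$ gives $\rho\in q\mk q$.
\end{proof}

For an observable $A$ on $l$ consecutive sites, define a linear map on $\mk$ by
\[
\bbE_A(X)=\sum_{|w|=|w'|=l}\langle w|A|w'\rangle\,B_wXB_{w'}^* .
\]
Then $\bbE_{A\otimes A'}=\bbE_A\bbE_{A'}$, and the identity on $l$ sites gives $T^l$. We also have $\bbE_A(X)=V(A\otimes X)V^*$, where $V(|w\rangle\otimes\xi)=B_w\xi$. Since $VV^*=T^l(1)$ is bounded in $l$,
\begin{equation}\label{eq:E}
\nn{\bbE_A}\le C\nn A,\qquad\text{uniformly in } l .
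\end{equation}

\begin{defn}
For $A$ on $[0,l-1]$, on $[-l,-1]$, and on an arbitrary finite interval, respectively, define $\bbR(A)$, $\bbL(A)$ and $\omega(A)$ by
\[
\bbR(A)=\bbE_A(e),\qquad\Tr(\bbL(A)X)=\Tr(\rho\,\bbE_A(X)),\qquad\omega(A)=\Tr(\rho\,\bbE_A(e)).
\]
\end{defn}

By Lemma~\ref{lem:T}, these do not change when the interval is enlarged. By \eqref{eq:E}, they extend to bounded maps on $\caA_{[0,\infty)}$, $\caA_{(-\infty,-1]}$ and $\caA_\bbZ$. The map $\bbR$ is completely positive with $\bbR(1)=e$, and $\omega$ is a translation invariant state. For $A\in\caA_{[0,l-1]}$, $A'\in\caA_{[0,\infty)}$ and $r\ge0$,
\begin{equation}\label{eq:shift}
\bbR(\tau_r(A'))=T^r(\bbR(A')),\qquad\bbR(A\,\tau_l(A'))=\bbE_A(\bbR(A')),\qquad\omega(A')=\Tr(\rho\,\bbR(A')).
\end{equation}

\begin{rem}\label{rem:mirror}
Transpose all matrices and relabel the indices by $i\mapsto-i$. This exchanges $(k_R,P_R,D_a)$ with $(k_L,P_L,F_b)$. It preserves (A1)--(A3) and $\ell$, with $\Lambda^{-1}Y^t\Lambda$ in place of $Y$. It reverses the order of products, so its effect on the Hamiltonian is the reflection $x\mapsto-1-x$. The roles of $e$, $\rho$ and $\bbR$ are taken by $\rho^t$, $e^t$ and $\bbL(\cdot)^t$. Every statement about the left half-chain therefore follows from its counterpart for the right half-chain, and we prove only the latter.
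\end{rem}

\begin{lem}\label{lem:onto}
The range of $\bbR$ is $p\mk p$. The supports of $e$ and $\rho$ are $p$ and $q$.
\end{lem}

\begin{proof}
We have $\bbR(|w\rangle\langle w'|)=B_weB_{w'}^*\in p\mk p$. So $\Ran\bbR$ is a subspace of $p\mk p$, and it contains $(XS^N)\,e\,(X'S^N)^*$ for all $X,X'\in\caM$ and $N\ge\ell$. Letting $N\to\infty$, we find that it contains $(Xz)\,e\,(X'z)^*$. By Lemma~\ref{lem:alg},
\[
\caM z=p\caM qz=p\mk z .
\]
Hence $\Ran\bbR$ contains $a(zez)b^*$ for all $a,b\in p\mk$. These elements span $p\mk p$ provided that $zez\ne0$. This is the case because $1=\Tr(\rho e)=\Tr(\rho\,zez)$.

If $e\xi=0$, the positive functional $\langle\xi,\bbR(\cdot)\xi\rangle$ vanishes at $1$, and so vanishes identically. As $p\in\Ran\bbR$, we get $p\xi=0$. Thus $e$ has support $p$. The claim for $\rho$ follows by reflection.
\end{proof}

Negative powers of $e$ and $\rho$ are taken on their supports. We define
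\[
\hR(A)=e^{-1/2}\,\bbR(A)\,e^{-1/2}.
\]
By Lemma~\ref{lem:onto}, this is a unital completely positive map onto $p\mk p$.

\subsection{Proof of Proposition \ref{prop:main}}

The intersection property follows from Lemma~\ref{lem:inter} by induction on $N$.

For $A\in\caA_{[0,N-1]}$ and $a,b\in\mk$ we have the trace formula
\begin{equation}\label{eq:trace}
\Tr\bigl(\Gamma_N(a\boxtimes b)\Gamma_N^*A\bigr)=\Tr\bigl(a\,\bbE_A(b)\bigr).
\end{equation}
Indeed, for $A=|w\rangle\langle w'|$ both sides equal $\Tr(B_{w'}^*aB_wb)$.

Now let $A\in\caA_{[0,l-1]}$ with $l\le N$. The right side of \eqref{eq:trace} becomes $\Tr(a\,\bbE_AT^{N-l}(b))$. By \eqref{eq:T} and \eqref{eq:E}, it differs by at most $Cs^{N-l}\nn A\nn a\nn b$ from
\[
\Tr(a\,\bbR(A))\Tr(\rho b)=\Tr\bigl((a\boxtimes b)(\bbR(A)\boxtimes\rho)\bigr).
\]
The operators $a\boxtimes b$ span all operators on $\mk$. Therefore
\begin{equation}\label{eq:gram}
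\nn{\Gamma_N^*A\Gamma_N-\bbR(A)\boxtimes\rho}\le Cs^{N-l}\nn A,\qquad
\nn{\Gamma_N^*\Gamma_N-e\boxtimes\rho}\le Cs^N,
\end{equation}
the second bound being the case $A=1$, $l=1$ of the first.

For $N\ge\ell$, let $W_N$ be the restriction of $\Gamma_N(e^{-1/2}\boxtimes\rho^{-1/2})$ to $p\mk q$. It is a bijection onto $\caG_N$, by Lemmas~\ref{lem:alg}(4) and~\ref{lem:onto}. By \eqref{eq:gram}, it satisfies \eqref{eq:main} in place of $U_N$, and $\nn{W_N^*W_N-1}\le Cs^N$. Define $U_N$ by the polar decomposition $W_N=U_N|W_N|$. Then
\[
\nn{U_N-W_N}=\nn{1-|W_N|}\le\nn{1-W_N^*W_N}\le Cs^N,
\]
and \eqref{eq:main} follows.\qed

\section{Properties of the ground state structure}\label{sec:gss}

Fix $m\ge\ell+1$ and put $h=1-G_m$. Proposition~\ref{prop:main} gives (i) of Theorem~\ref{thm:main}. In particular, long intervals have ground state energy zero, and therefore
\begin{equation}\label{eq:ff}
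\caS_J=\{\text{states }\psi\text{ on }\caA_J:\ \psi(\tau_x(h))=0\text{ whenever }[x,x+m-1]\subset J\}.
\end{equation}
Indeed, the condition on the right passes to weak-$*$ limits. Conversely, a state satisfying it restricts to a ground state on every long interval.

Since $h\Gamma_m=0$, formula \eqref{eq:trace} gives $\bbE_h=0$. Consequently $\omega\in\caS_\bbZ$, and $\bbR(\tau_x(h))=0$ for $x\ge0$.

\subsection{Edge states}

For a density matrix $\sigma\in p\mk p\simeq\Mat_{d_R}$, put $\Xi_R(\sigma)=\Tr(\sigma\,\hR(\cdot))$.

\begin{lem}\label{lem:vi}
$\Xi_R$ is an affine bijection onto $\caS_{[0,\infty)}$.
\end{lem}

\begin{proof}
By \eqref{eq:ff}, $\Xi_R$ takes values in $\caS_{[0,\infty)}$. It is affine, and it is injective because $\hR$ is onto.

Let $\psi\in\caS_{[0,\infty)}$ and $N\ge m$. The restriction of $\psi$ to $[0,N-1]$ is supported in $\caG_N$. So it equals $\kappa_N(U_N^*\cdot U_N)$ for a state $\kappa_N$ on the operators on $p\mk q$. Let $\sigma_N$ be the density matrix of the state $a\mapsto\kappa_N(a\boxtimes q)$ on $p\mk p$. By \eqref{eq:main}, $\Xi_R(\sigma_N)(A)\to\psi(A)$ for every local $A$. Hence $\psi=\Xi_R(\sigma)$ for any limit point $\sigma$ of $(\sigma_N)$.
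\end{proof}

Let $\omega_R=\Xi_R(p/d_R)$, and let $\omega_L$ be its counterpart on the left. Explicitly,
\[
\omega_R(A)=d_R^{-1}\Tr(e^{-1}\bbE_A(e)),\qquad\omega_L(A)=d_L^{-1}\Tr(\rho\,\bbE_A(\rho^{-1})).
\]
By \eqref{eq:trace}, their density matrices on the $l$ sites next to the edge are
\begin{equation}\label{eq:dens}
\Omega^R_l=d_R^{-1}\,\Gamma_l(e^{-1}\boxtimes e)\Gamma_l^*,\qquad
\Omega^L_l=d_L^{-1}\,\Gamma_l(\rho\boxtimes\rho^{-1})\Gamma_l^* .
\end{equation}

\begin{lem}\label{lem:iv}
The states $\omega_R$ and $\omega_L$ satisfy {\rm(iv)}.
\end{lem}

\begin{proof}
We have $\Tr(G_NA)=\Tr(U_N^*AU_N)$ and $\Tr(\hR(A)\boxtimes q)=d\,\omega_R(A)$. So the estimate is the trace of \eqref{eq:main}.

For the eigenvalues, write $d_R\Omega_l^R=\Theta_l\Theta_l^*$ with $\Theta_l=\Gamma_l(e^{-1/2}\boxtimes e^{1/2})$. This operator has the same nonzero eigenvalues as $\Theta_l^*\Theta_l$. By \eqref{eq:gram},
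\[
\Theta_l^*\Theta_l\longrightarrow p\boxtimes e^{1/2}\rho\,e^{1/2}\qquad(l\to\infty).
\]
The limit has rank $d_Rn_0$, since $\rank(\rho^{1/2}e^{1/2})=\rank(qp)=n_0$. For $l\ge\ell$, the range of $\Theta_l^*$ is $e^{-1/2}\caK_le^{1/2}$. Its dimension is $\dim p\caK_lp=\dim p\caM p=d_Rn_0$. As the ranks agree, the least nonzero eigenvalue of $\Theta_l^*\Theta_l$ converges to that of the limit. So its infimum over $l$ is positive.
\end{proof}

\begin{lem}\label{lem:v}
Assertion {\rm(v)} holds.
\end{lem}

\begin{proof}
Let $\psi=\Xi_R(\sigma)$, and put $C_w=e^{-1/2}B_we^{1/2}$. By \eqref{eq:shift}, $\psi\circ\tau_N=\Xi_R(\sigma_N)$, where $\sigma_N=\sum_{|w|=N}C_w^*\sigma C_w$. Since $\hR$ is a contraction, $\nn{\psi-\psi\circ\tau_N}\le\nn{\sigma-\sigma_N}_1$.

Suppose that $\nn{\psi-\psi\circ\tau_N}=2$ for every $N\ge1$. Then $\sigma$ and $\sigma_N$ have orthogonal supports, so
\[
0=\Tr(\sigma\sigma_N)=\sum_{|w|=N}\nn{\sigma^{1/2}C_w\sigma^{1/2}}_2^2 .
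\]
Thus the linear map $X\mapsto\sigma^{1/2}e^{-1/2}Xe^{1/2}\sigma^{1/2}$ vanishes on every $\caK_N$, and in particular on $S^\ell,S^{2\ell},\dots$. The Cayley--Hamilton theorem for the invertible matrix $S^\ell$ expresses $1$ as a linear combination of these powers. Taking $X=1$ gives $\sigma=0$, a contradiction.
\end{proof}

\subsection{The bulk state and the decay of correlations}

\begin{lem}\label{lem:bulk}
Assertions {\rm(iii)}, {\rm(vii)} and {\rm(viii)} hold.
\end{lem}

\begin{proof}
Let $\psi\in\caS_{[0,\infty)}$. By Lemma~\ref{lem:vi}, $\psi=\Tr(\tilde\sigma\,\bbR(\cdot))$ with $\nn{\tilde\sigma}_1\le\nn{e^{-1}}$. For $A\in\caA_{[0,l-1]}$ and $A'\in\caA_{[0,\infty)}$, formula \eqref{eq:shift} gives
\[
\psi(A\,\tau_{l+r}(A'))=\Tr\bigl(\tilde\sigma\,\bbE_AT^r(\bbR(A'))\bigr).
\]
Replacing $T^r$ by $T^\infty$, we obtain, uniformly in $\psi$ and $l$,
\begin{equation}\label{eq:cluster}
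|\psi(A\,\tau_{l+r}(A'))-\psi(A)\,\omega(A')|\le Cs^r\nn A\nn{A'} .
\end{equation}
The case $A=1$, $l=1$ is (vii).

Comparing \eqref{eq:cluster} for $A$ and for $1$ gives
\[
|\psi(AA'')-\psi(A)\psi(A'')|\le Cs^r\nn A\nn{A''},\qquad A''\in\caA_{[l+r,\infty)} .
\]
So (viii) follows from Theorem~\ref{thm:factor}.

We have seen that $\omega\in\caS_\bbZ$. Let $\varphi\in\caS_\bbZ$, $x\in\bbZ$ and $A\in\caA_{[0,\infty)}$. By \eqref{eq:ff}, the restriction of $\varphi\circ\tau_{x-N}$ to $[0,\infty)$ lies in $\caS_{[0,\infty)}$. Applying (vii) to it gives $|\varphi(\tau_x(A))-\omega(A)|\le Cs^N\nn A$ for every $N$. Hence $\varphi=\omega$, which proves (iii).
\end{proof}

\begin{lem}\label{lem:ix}
Assertion {\rm(ix)} holds.
\end{lem}

\begin{proof}
Subtracting a scalar from $A$, we may assume that $\omega(A)=0$. Then $T^\infty\bbE_AT^\infty=0$, so $\nn{T^r\bbE_AT^r}\le Cs^r\nn A$. Hence the functional $f$ on $\mk\otimes\mk$ given by
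\[
f(X\otimes X')=\Tr\bigl(X\;T^r\bbE_AT^r(X')\bigr)
\]
has norm at most $Cs^r\nn A$.

Identify $\caA_{\bbZ\setminus[x-r,y+r]}$ with $\caA_{(-\infty,-1]}\otimes\caA_{[0,\infty)}$ by translating the two halves. The map $\bbL\otimes\bbR$ is bounded on this algebra, because its finitely many matrix entries are tensor products of bounded functionals. By the definitions,
\[
\omega(AA')=f\bigl((\bbL\otimes\bbR)(A')\bigr)
\]
when $A'$ is an elementary tensor of local observables. By linearity and continuity the same holds for all $A'$, and the claim follows.
\end{proof}

\subsection{The spectral gap}

For a finite interval $I$, let $G_I$ be the translate of $G_{|I|}$ to $I$.

\begin{lem}\label{lem:overlap}
Let $I_1,I_2,I_3$ be consecutive disjoint intervals, each of length at least $L\ge\ell$. Put $P=G_{I_1\cup I_2}$, $Q=G_{I_2\cup I_3}$ and $R=G_{I_1\cup I_2\cup I_3}$. Then
\[
\nn{PQ-R}_2^2\le Cs^L .
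\]
\end{lem}

\begin{proof}
We have $R\le P$ and $R\le Q$, so $P-R$ and $Q-R$ are projections with product $PQ-R$. Therefore
\[
\nn{PQ-R}_2^2=\Tr\bigl((P-R)(Q-R)\bigr)=\Tr(PQ)-d .
\]
Let $\alpha=d^{-1}\Tr_{I_1}P$ and $\beta=d^{-1}\Tr_{I_3}Q$. These are density matrices on $I_2$, and $\Tr(PQ)=d^2\Tr(\alpha\beta)$. With $l=|I_2|$, the estimates in (iv) say that $\nn{\alpha-\Omega_l^L}_1\le Cs^L$ and $\nn{\beta-\Omega^R_l}_1\le Cs^L$. Using \eqref{eq:dens} and then \eqref{eq:gram}, we get
\begin{align*}
\Tr(PQ)&=d^2\Tr(\Omega_l^L\Omega_l^R)+O(s^L)\\
&=d\,\Tr\bigl[(\rho\boxtimes\rho^{-1})\,\Gamma_l^*\Gamma_l\,(e^{-1}\boxtimes e)\,\Gamma_l^*\Gamma_l\bigr]+O(s^L)\\
&=d\,\Tr\bigl[(\rho\boxtimes\rho^{-1})(e\boxtimes\rho)(e^{-1}\boxtimes e)(e\boxtimes\rho)\bigr]+O(s^L).
\end{align*}
The product in the last line is $\rho e\boxtimes\rho eq$. Its trace is $\Tr(\rho e)^2=1$.
\end{proof}

\begin{lem}\label{lem:gap}
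Assertion {\rm(ii)} holds.
\end{lem}

\begin{proof}
Fix $L\ge m$ so large that Lemma~\ref{lem:overlap} gives $\nn{PQ-R}\le1/8$. By (i), there is $g>0$ with $H_I\ge g(1-G_I)$ whenever $m\le|I|\le4L$.

Let $N>4L$. Divide $[0,N-1]$ into consecutive intervals $I_1,\dots,I_t$ with lengths between $L$ and $2L$. Put
\[
\Pi_j=1-G_{I_j\cup I_{j+1}},\qquad\tilde H=\sum_{j=1}^{t-1}\Pi_j .
\]
Each term $\tau_x(h)$ of $H_{[0,N-1]}$ is supported in at least one and at most two of the intervals $I_j\cup I_{j+1}$. Hence $\ker\tilde H=\caG_N$ and $2H_{[0,N-1]}\ge g\tilde H$.

Take $P,Q,R$ for the intervals $I_j,I_{j+1},I_{j+2}$, and put $K=(P-R)+(Q-R)$. Then
\[
K^2-K=(PQ-R)+(QP-R)\le\tfrac14 .
\]
Since $KR=0$, this gives $K\le\frac54(1-R)$. So the operator $\Pi_j+\Pi_{j+1}=2(1-R)-K$ vanishes on the range of $R$ and is at least $\frac34$ on its orthogonal complement. It follows that $(\Pi_j+\Pi_{j+1})^2\ge\frac34(\Pi_j+\Pi_{j+1})$, that is,
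\[
\Pi_j\Pi_{j+1}+\Pi_{j+1}\Pi_j\ge-\tfrac14(\Pi_j+\Pi_{j+1}).
\]
For $|i-j|\ge2$, the projections $\Pi_i$ and $\Pi_j$ act on disjoint sites, so $\Pi_i\Pi_j\ge0$. Summing, we obtain $\tilde H^2\ge\frac12\tilde H$, and hence $\tilde H\ge\frac12(1-G_N)$. Thus (ii) holds with $\gamma_m=g/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:main} gives the bound on $\boldsymbol m_\bb$ and (i). Lemmas~\ref{lem:vi}, \ref{lem:iv} and~\ref{lem:v} give (vi), (iv) and (v). Lemma~\ref{lem:bulk} gives (iii), (vii) and (viii), Lemma~\ref{lem:ix} gives (ix), and Lemma~\ref{lem:gap} gives (ii). The statements about the left half-chain follow by Remark~\ref{rem:mirror}.
\end{proof}

\appendix
\section{Notations}\label{app:nota}

The algebra of complex $k\times k$ matrices is $\mk$, and $X^t$ is the transpose of $X$. The operator, trace and Hilbert--Schmidt norms are $\nn\cdot$, $\nn\cdot_1$ and $\nn\cdot_2$. The partial trace over an interval $I$ is $\Tr_I$. The letter $C$, and the constants implicit in $O(\cdot)$, depend only on the data in (A1)--(A3) and may change from line to line. The number $s$ is fixed in Lemma~\ref{lem:T}.

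We regard $\mk$ as a Hilbert space with $\langle X,X'\rangle=\Tr(X^*X')$. Under the usual identification with $\cc^k\otimes\cc^k$, the operator $a\boxtimes b:X\mapsto aXb$ is $a\otimes b^t$. Consequently
\[
(a\boxtimes b)(a'\boxtimes b')=aa'\boxtimes b'b,\qquad(a\boxtimes b)^*=a^*\boxtimes b^*,
\]
\[
\Tr(a\boxtimes b)=\Tr a\,\Tr b,\qquad\rank(a\boxtimes b)=\rank a\,\rank b .
\]

\section{CP maps and factor states}\label{app:known}

The first result is the Perron--Frobenius theorem for the cone of positive semidefinite matrices \cite{KR,EH}; see also \cite{SPWC}. Its hypothesis ensures that a power of the map sends every nonzero positive matrix to a positive definite one.

\begin{thm}\label{thm:PF}
Let $v_1,\dots,v_n\in\Mat_{n_0}$, and suppose that their products of some fixed length span $\Mat_{n_0}$. Then the spectral radius of $X\mapsto\sum_\mu v_\mu Xv_\mu^*$ is positive and is an algebraically simple eigenvalue. Every other eigenvalue has strictly smaller modulus.
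\end{thm}

The second is Powers' criterion \cite{P}; see \cite[Theorem 2.6.10]{BR}.

\begin{thm}\label{thm:factor}
Let $\psi$ be a state on $\caA_J$. Suppose that for every local $A$ and every $\varepsilon>0$ there is a finite set $I\subset J$ such that $|\psi(AA')-\psi(A)\psi(A')|\le\varepsilon\nn{A'}$ for all $A'\in\caA_{J\setminus I}$. Then $\psi$ is a factor state.
\end{thm}

\end{document}
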